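# Optimal sample complexity of decimation pseudolikelihood inference in $XY$-spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how many equilibrium configurations are needed to reconstruct the interaction network of an $XY$ model with arbitrary real or complex couplings. In units of the temperature $T$, suppose that the moduli of the couplings of each of the $N$ spins sum to at most $\lambda$, and that every nonzero coupling has modulus at least $\kappa\le\lambda/8$. Then a number of samples of order $(1+\lambda)^3\kappa^{-2}\ln(N/\delta)$ is necessary and sufficient for exact reconstruction with probability $1-\delta$. The optimum is attained by pseudolikelihood maximization with exhaustive decimation, followed by an explicit correction of each link. The cost of low temperature is thus proportional to $1/T$, whereas for Ising spins it is exponential. A convex variant runs in polynomial time at any connectivity and loses at most a factor $1+\lambda$. For ferromagnets the cost of low temperature is at most logarithmic.

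## I. Introduction

The inverse problem of statistical mechanics asks for the couplings of a system, given a sample of its configurations. The likelihood involves an intractable partition function, so it is often replaced by the pseudolikelihood, which is built from single-spin conditional probabilities [1,2]. Decelle and Ricci-Tersenghi combined this pseudolikelihood method (PLM) with the decimation of weak couplings [3].

Tyagi, Marruzzo, Pagnani, Antenucci and Leuzzi [4] adapted these techniques to $XY$ spins, motivated by light propagation in random media. On simulated lattices of 64 spins, they found that decimation outperforms both $l_2$ regularization and a mean-field method. They also found that the error rises sharply at low temperature. Their results are numerical. They leave open how many samples are needed in general, and whether some other method could do much better.

For Ising spins, the worst-case number of samples is logarithmic in $N$ and exponential in the coupling strength [5–7]. Shah, Shah and Wornell [8] extended the interaction screening method of Ref. [6] to bounded continuous variables, again with an exponential bound. Perley and Coleman [9] carried that method over to the phase model studied here. Screening averages an inverse Boltzmann weight, whose relative fluctuations are exponential in the local field.

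Score matching [10] avoids such weights and has been applied to phase models [11,12]. Its usual high-dimensional guarantees assume irrepresentability or eigenvalue conditions [13]. Smedira et al. [14] recently gave bounds free of these conditions for polynomial energies on $\mathbb R^N$. Their bounds are polynomial in the coupling strength, but also polynomial in $N$. For Gaussian models, bounds independent of the condition number are known [15]. For the $XY$ model, we know of no earlier unconditional bound that is both logarithmic in $N$ and polynomial in $1/T$, and of no matching lower bound.

In this work we prove that the optimal number of samples is

$$
M^*\asymp\frac{(1+\lambda)^3}{\kappa^2}\,\ln\frac N\delta , \tag{1}
$$

where $\asymp$ denotes equality up to universal constant factors. The upper bound assumes nothing about frustration, correlation decay, mixing or the phase of the system.

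Several ingredients have precedents. Correcting a preliminary estimate so that its errors enter only through products is the principle of debiased estimation [16,17], which Yu, Gupta and Kolar applied to score matching [18]. Higher-order integration by parts is used in Ref. [19]. Polynomial curvature bounds are obtained in Ref. [14] by examining a conditional law near its mode. The new elements are a bounded third-order correction whose error has the sharp temperature dependence, and a frustrated cluster showing that this dependence cannot be improved.

Section II introduces the model, and Sec. III the estimators. Section IV bounds their errors. Section V proves the lower bound and compares the methods. Section VI contains concluding remarks.

## II. The $XY$ model

Let $z_j=e^{\mathrm i\phi_j}$, $j=1,\dots,N$, and let $J$ be a Hermitian matrix with zero diagonal. With the temperature absorbed in $J$, the Gibbs distribution is

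$$
P_J(\boldsymbol\phi)\propto\exp\sum_{j<k}\mathrm{Re}\,(J_{jk}\bar z_jz_k). \tag{2}
$$

Real $J$ gives the usual interaction $J_{jk}\cos(\phi_j-\phi_k)$. Complex $J$ gives the optical model of Ref. [4], in which low temperature corresponds to low measurement noise.

We denote by $\mathcal J(\lambda,d)$ the set of such matrices with $\sum_k|J_{jk}|\le\lambda$ and at most $d$ nonzero entries in each row. Here $1\le d\le N-1$, and $d=N-1$ leaves the connectivity unrestricted. For $0<\kappa\le\lambda$, the subset $\mathcal J(\lambda,d,\kappa)$ consists of the matrices whose nonzero entries have modulus at least $\kappa$. These bounds are assumed known.

The data are $M=2m$ independent samples of $P_J$, and $0<\delta\le1/4$ is the allowed failure probability. We set

$$
\Lambda=1+\lambda,\qquad \eta=\sqrt{\ln(N/\delta)/m}.
$$

Thermal averages are written $\langle\cdot\rangle$. Empirical averages over the two halves of the data are written $[\cdot]_1$ and $[\cdot]_2$. The letters $C,c$ denote positive universal constants that may change from line to line.

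### A. A spin in its local field

For a trial row $b=(b_k)_{k\ne j}$, let $\|b\|_1=\sum_k|b_k|$ and $h_j^b=\sum_kb_kz_k$. The corresponding conditional density of $\phi_j$, and the torque on spin $j$, are

$$
p_j^b=\frac{e^{\mathrm{Re}(\bar z_jh_j^b)}}{2\pi I_0(|h_j^b|)},\qquad
s_j^b=\partial_j\ln p_j^b=\mathrm{Im}(\bar z_jh_j^b), \tag{3}
$$

where $\partial_j=\partial/\partial\phi_j$ and $I_0$ is the modified Bessel function. We omit the superscript when $b$ is the true row of $J$. Since $s_j=\partial_j\ln P_J$, integration by parts gives

$$
\langle\partial_jf+s_jf\rangle=0 \tag{4}
$$

for every smooth periodic $f$.

Our estimates rest on the fact that a single spin always fluctuates over an angle at least of order $\Lambda^{-1/2}$.

**Lemma 1.** *Let $\phi$ have density proportional to $e^{H\cos(\phi-\alpha)}$, with $0\le H\le\lambda$. Let $\mathsf E$ and $\|\cdot\|_q$ be the associated expectation and $L^q$ norms, and let $s=-H\sin(\phi-\alpha)$. For every real linear combination $v$ of $1,\cos\phi,\sin\phi$, and every $A>0$,*

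$$
\|v\|_4\le C\|v\|_2,\qquad \|v'\|_2\le C\sqrt\Lambda\,\|v\|_2,\qquad \|s\|_6\le C\sqrt\Lambda, \tag{5}
$$

$$
\min(\|v\|_2^2,A)\le C\,\mathsf E\min(v^2,A). \tag{6}
$$

*Proof.* Take $\alpha=0$, $\tau=(1+H)^{-1/2}$ and $y=\phi/\tau\in[-\pi/\tau,\pi/\tau]$. Since $2x^2/\pi^2\le1-\cos x\le x^2/2$ for $|x|\le\pi$,

$$
2y^2/\pi^2-2\le H(1-\cos\tau y)\le y^2/2 .
$$

The density of $y$ is therefore at most $Ce^{-2y^2/\pi^2}$ everywhere, and at least $c$ on $[-1,1]$. Write

$$
v=a_0+a_1\frac{\sin\tau y}{\tau}+a_2\frac{1-\cos\tau y}{\tau^2}.
$$

As $\tau\to0$, the three basis functions tend uniformly on $[-1,1]$ to $1,y,y^2/2$. Their Gram matrix on that interval is thus continuous and positive definite for $\tau\in[0,1]$. Hence $\|v\|_2\ge c|a|$, where $a=(a_0,a_1,a_2)$. We also have the pointwise bounds

$$
|v|\le C|a|(1+y^2),\qquad |v'|\le|a|(1+|y|)/\tau,\qquad |s|\le|y|/\tau .
$$

Together with $1/\tau\le\sqrt\Lambda$, these give Eq. (5). The Paley–Zygmund inequality then gives

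$$
\Pr(v^2\ge\|v\|_2^2/2)\ge\frac{\|v\|_2^4}{4\|v\|_4^4}\ge c,
$$

which implies Eq. (6). ∎

## III. Pseudolikelihood maximization and link correction

The first half of the data produces a *pilot* matrix $B$. Its rows satisfy $\|B_j\|_1\le\lambda$, but it need not be Hermitian. The second half corrects each entry. We consider two pilots.

### A. PLM with exhaustive decimation

The decimated pilot is

$$
B_j\in\arg\max\big\{[\ln p_j^b]_1:\ \|b\|_1\le\lambda,\ b\text{ has at most }d\text{ nonzero entries}\big\}. \tag{7}
$$

The procedure of Refs. [3,4] removes links greedily, whereas Eq. (7) selects the best surviving set at each site. This takes at most $N^d$ concave maximizations per site, each in $2d$ real variables.

### B. A convex pilot

When $d$ is large, we use constrained score matching [10] instead:

$$
B_j\in\arg\min\big\{[\tfrac12(s_j^b)^2+\partial_js_j^b]_1:\ \|b\|_1\le\lambda\big\}. \tag{8}
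$$

This is the minimization of a convex quadratic function over a norm ball.

### C. Correction of a link

Let $t_j=s_j^{B_j}$ be the torque predicted by the pilot. Define the operators and cutoffs

$$
D_jf=\partial_jf+t_jf,\qquad \chi_j=e^{-t_j^2/\Lambda}.
$$

For a pair $j<k$, put $\chi=\chi_j\chi_k$ and

$$
\Psi=D_j\,(D_k+\mathrm iD_k^2)\,(\chi z_j\bar z_k),\qquad
\hat J_{jk}=B_{jk}+\frac{[\Psi]_2}{[\chi]_2}. \tag{9}
$$

We project $\hat J_{jk}$ onto the disc of radius $\lambda$, which cannot increase its error, and set $\hat J_{kj}=\overline{\hat J_{jk}}$. Computing all the corrections takes $O(N^2M)$ arithmetic operations. The inferred network consists of the links with $|\hat J_{jk}|\ge\kappa/2$.

## IV. Inferred couplings

### A. Error after the correction

In this subsection $B$ is any fixed matrix with zero diagonal and $\|B_j\|_1\le\lambda$. We measure its quality by

$$
u_j=t_j-s_j,\qquad \mathcal E_j=\langle\min(u_j^2/\Lambda,1)\rangle .
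$$

For $k\neq j$, write $\Delta=B_{jk}-J_{jk}$. Differentiating Eq. (3) gives

$$
\partial_ku_j=\mathrm{Re}(\Delta\bar z_jz_k),\qquad
\partial_k^2u_j=-\mathrm{Im}(\Delta\bar z_jz_k). \tag{10}
$$

**Lemma 2.** *For all $j$ and $l$, all $k\ne j$, and $q=2,3$,*

$$
\langle\chi_j|u_j|^q\rangle\le C\Lambda^{q/2}\mathcal E_j,\qquad
\langle(\partial_lu_j)^2\rangle\le C\Lambda^2\mathcal E_j,\qquad
|\Delta|^2\le C\Lambda^3\mathcal E_j . \tag{11}
$$

*Moreover, if $\mathcal E_j,\mathcal E_k\le1/24$, then $\chi_j\chi_k\ge c$ with probability at least $5/6$.*

*Proof.* As a function of any single phase, $u_j$ has the form of $v$ in Lemma 1, and so do its derivatives. We can therefore apply that lemma conditionally on the other phases.

For the first bound, let $Y=1+|s_j|/\sqrt\Lambda$. We claim that

$$
\chi_j|u_j|^q\le C\Lambda^{q/2-1}\min(u_j^2,\Lambda)\,Y^3 .
$$

This is immediate when $|u_j|\le\sqrt\Lambda$. Otherwise it follows from $|u_j|\le|t_j|+|s_j|$ and $\chi_j|t_j|^q\le C\Lambda^{q/2}$. Condition on all phases but $\phi_j$. The Cauchy–Schwarz inequality and Lemma 1 give

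$$
\mathsf E\big(\min(u_j^2,\Lambda)Y^3\big)\le\min(\|u_j\|_4^2,\Lambda)\,\|Y\|_6^3\le C\,\mathsf E\min(u_j^2,\Lambda).
$$

Averaging over the other phases proves the first bound.

For the second bound, condition on all phases but $\phi_l$. Since $|\partial_lu_j|\le2\lambda$, Lemma 1 gives

$$
\|\partial_lu_j\|_2^2\le C\Lambda\min(\|u_j\|_2^2,\Lambda)\le C\Lambda\,\mathsf E\min(u_j^2,\Lambda),
$$

and we average again.

For the third, Eq. (5) gives $\langle(\partial_k^2u_j)^2\rangle\le C\Lambda\langle(\partial_ku_j)^2\rangle$, while Eq. (10) gives $|\Delta|^2=(\partial_ku_j)^2+(\partial_k^2u_j)^2$.

Finally, $\Pr(|u_j|>\sqrt\Lambda)\le\mathcal E_j$. By Eq. (5), $\Pr(|s_j|>A\sqrt\Lambda)\le1/24$ for a universal $A$. The same holds at site $k$. With probability at least $5/6$, both $|t_j|$ and $|t_k|$ are thus at most $(A+1)\sqrt\Lambda$. ∎

Equation (11) bounds the error of the pilot by $C\Lambda^{3/2}\sqrt{\mathcal E_j}$. The correction removes the square root.

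**Proposition 3.** *With probability at least $1-\delta/2$ over the second half of the data, all pairs satisfy*

$$
|\hat J_{jk}-J_{jk}|\le C\Lambda^{3/2}(\eta+\mathcal E_j+\mathcal E_k). \tag{12}
$$

*Proof.* We first compute the mean of $\Psi$. By Eq. (4), smooth periodic $f,g$ satisfy

$$
\langle fD_lg\rangle=\langle g\,(u_l-\partial_l)f\rangle .
$$

Starting from $f=1$ and iterating, we find

$$
\langle D_jD_kg\rangle=\langle g\,(u_ju_k-\partial_ku_j)\rangle, \tag{13}
$$

$$
\langle D_jD_k^2g\rangle=\big\langle g\,(\partial_k^2u_j+u_ju_k^2-u_j\partial_ku_k-2u_k\partial_ku_j)\big\rangle . \tag{14}
$$

Take $g=\chi z_j\bar z_k$. By Eq. (10), the terms linear in $u$ combine into

$$
g\,(-\partial_ku_j+\mathrm i\,\partial_k^2u_j)=-\Delta\chi .
$$

The remaining terms are bounded by Lemma 2. We use $\chi\le\chi_j,\chi_k\le1$, the Cauchy–Schwarz inequality, and $|u_j|u_k^2\le|u_j|^3+|u_k|^3$. The result is

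$$
\begin{aligned}
|\langle\Psi+\Delta\chi\rangle|
&\le\big\langle\chi\,(|u_ju_k|+|u_j|u_k^2+|u_j\partial_ku_k|+2|u_k\partial_ku_j|)\big\rangle\\
&\le C\Lambda^{3/2}(\mathcal E_j+\mathcal E_k).
\end{aligned} \tag{15}
$$

Next we bound $\Psi$ pointwise. Put $x_l=t_l/\sqrt\Lambda$, so that $D_l=\partial_l+\sqrt\Lambda\,x_l$. Every derivative of $x_l$ of positive order is bounded by $\sqrt\Lambda$. By the product rule, $\Psi$ is a sum of a fixed number of terms of the following form: a fixed polynomial in $x_j,x_k$, times $e^{-x_j^2-x_k^2}z_j\bar z_k$, times at most three further factors. Each further factor is either $\sqrt\Lambda$ or a derivative of $x_j$ or $x_k$. Since also $|\Delta|\le2\lambda$,

$$
|\Psi+\Delta\chi|\le C\Lambda^{3/2}.
$$

Hoeffding's inequality and a union bound now show that, with probability at least $1-\delta/2$, all pairs obey

$$
\big|[\Psi+\Delta\chi]_2-\langle\Psi+\Delta\chi\rangle\big|\le C\Lambda^{3/2}\eta,\qquad
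\big|[\chi]_2-\langle\chi\rangle\big|\le C\eta .
$$

If $\eta+\mathcal E_j+\mathcal E_k$ is below a small universal constant, Lemma 2 gives $[\chi]_2\ge c$. Before projection,

$$
\hat J_{jk}-J_{jk}=\frac{[\Psi+\Delta\chi]_2}{[\chi]_2},
$$

so Eq. (12) follows from Eq. (15). Otherwise Eq. (12) holds because the projected estimate has error at most $2\lambda$. ∎

### B. PLM with decimation

The next lemma combines a standard likelihood-ratio argument [20] with Lemma 1.

**Lemma 4.** *Let $J\in\mathcal J(\lambda,d)$ and fix $\rho>0$. With probability at least $1-\delta/2$, the pilot (7) satisfies, for every $j$,*

$$
\mathcal E_j\le C\Big(\rho+\eta^2+\frac dm\ln\big[N(1+2\lambda/\rho)\big]\Big). \tag{16}
$$

*Proof.* Let $r_b=\ln(p_j^b/p_j)$. Since $\langle e^{r_b}\rangle=1$, the mean squared Hellinger distance between the two conditional laws is

$$
\mathcal D(b)=\langle(e^{r_b/2}-1)^2\rangle=2-2\langle e^{r_b/2}\rangle .
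$$

Because $|I_0'/I_0|\le1$, we have $|r_b-r_{b'}|\le2\|b-b'\|_1$.

By the usual volume bound, the feasible set of Eq. (7) has a $\rho$-net in the norm $\|\cdot\|_1$ with at most $\mathcal N=N^d(1+2\lambda/\rho)^{2d}$ points. For fixed $b$, the expectation of $\exp(m[r_b]_1/2)$ is $(1-\mathcal D(b)/2)^m\le e^{-m\mathcal D(b)/2}$. Set $a=\ln(2N\mathcal N/\delta)$. By Markov's inequality, with probability at least $1-\delta/2$,

$$
[r_b]_1\le-\mathcal D(b)+2a/m
$$

holds at every site and every net point.

The true row is feasible, so $[r_{B_j}]_1\ge0$. A net point $b$ within distance $\rho$ of $B_j$ then has $[r_b]_1\ge-2\rho$, and hence $\mathcal D(b)\le2\rho+2a/m$. It follows that

$$
\mathcal D(B_j)\le2-e^{-\rho}\big(2-\mathcal D(b)\big)\le4\rho+2a/m .
$$

As a function of $\phi_j$, $r=r_{B_j}$ has the form required by Lemma 1, and $r'=u_j$. Conditionally on the other phases,

$$
\mathsf E\min(u_j^2/\Lambda,1)\le C\min(\|r\|_2^2,1)\le C\,\mathsf E\min(r^2,1)\le C\,\mathsf E(e^{r/2}-1)^2 .
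$$

Thus $\mathcal E_j\le C\mathcal D(B_j)$, which proves Eq. (16). ∎

**Theorem 1.** *Let $J\in\mathcal J(\lambda,d)$ and $m\ge\Lambda d^2\ln(N/\delta)$. With the pilot (7), with probability at least $1-\delta$,*

$$
\max_{j,k}|\hat J_{jk}-J_{jk}|\le C\Lambda^{3/2}\eta . \tag{17}
$$

*For every $d$, the network of each $J\in\mathcal J(\lambda,d,\kappa)$ is recovered exactly, with probability at least $1-\delta$, from $M\ge C\Lambda^3\kappa^{-2}\ln(N/\delta)$ samples.*

*Proof.* The hypothesis reads $\Lambda d^2\eta^2\le1$. Take $\rho=\eta$ in Eq. (16). From $d\le N$ and $\ln(1+x)\le3x^{1/3}$,

$$
\ln(1+2\lambda/\eta)\le\ln N+3\Big(\frac{2\lambda}{d\eta}\Big)^{1/3}.
$$

Since $1/m\le\eta^2$ and $(\ln N)/m\le\eta^2$, we obtain

$$
\mathcal E_j\le C\eta\big(1+d\eta+(\lambda d^2\eta^2)^{1/3}\big)\le C\eta .
$$

The two halves of the data are independent, so Proposition 3 yields Eq. (17).

A row of a matrix in $\mathcal J(\lambda,d,\kappa)$ has at most $\lambda/\kappa$ nonzero entries. Run the method with $d$ replaced by $\min(d,\lfloor\lambda/\kappa\rfloor)$. Then $\Lambda d^2\le\Lambda^3/\kappa^2$, so the stated sample size meets the hypothesis. It also makes the right-hand side of Eq. (17) smaller than $\kappa/2$. ∎

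The same lemmas give a guarantee for exhaustive decimation without the correction. Equation (11), together with Eq. (16) at $\rho=1/m$, shows that with probability at least $1-\delta/2$,

$$
\max_{j,k}|B_{jk}-J_{jk}|^2\le C\Lambda^3\,\frac{d\ln(N\Lambda m)+\ln(N/\delta)}{m}.
$$

The correction removes the factor $d$ and the extra logarithm from this bound.

### C. Networks of arbitrary connectivity

**Theorem 2.** *Let $J\in\mathcal J(\lambda,N-1)$. With the convex pilot (8), with probability at least $1-\delta$,*

$$
\max_{j,k}|\hat J_{jk}-J_{jk}|\le C\Lambda^2\eta .
$$

*Proof.* By Proposition 3, it suffices to show that $\max_j\mathcal E_j\le C\sqrt\Lambda\,\eta$ with probability at least $1-\delta/2$. Since $\mathcal E_j\le1$, we may assume $\sqrt\Lambda\,\eta\le1$.

Comparing the objective (8) at $B_j$ and at the true row gives

$$
\tfrac12[u_j^2]_1\le-[u_js_j+\partial_ju_j]_1=-\mathrm{Im}\sum_{k\ne j}(B_{jk}-J_{jk})[\xi_{jk}]_1,
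$$

where $\xi_{jk}=\bar z_jz_k(s_j-\mathrm i)$. By Eq. (4), $\langle\xi_{jk}\rangle=0$. Also $|\xi_{jk}|\le\Lambda$, and $\langle|\xi_{jk}|^2\rangle\le C\Lambda$ by Eq. (5). Bernstein's inequality and a union bound give

$$
\max_{j,k}|[\xi_{jk}]_1|\le C(\sqrt\Lambda\,\eta+\Lambda\eta^2)\le C\sqrt\Lambda\,\eta
$$

with probability at least $1-\delta/4$. On this event, $[u_j^2]_1/\Lambda\le C\sqrt\Lambda\,\eta$.

To pass to thermal averages we use the standard Rademacher bound [21]. If $F:\mathbb R\to[0,1]$ is $A$-Lipschitz and a function class has Rademacher complexity $\mathcal R$, then with probability at least $1-\delta'$ all its members satisfy

$$
\langle F(u)\rangle\le[F(u)]_1+2A\mathcal R+\sqrt{\ln(1/\delta')/(2m)} .
$$

Take $F(x)=\min(x^2/\Lambda,1)$, for which $A=2/\sqrt\Lambda$, and the class $\{s_j^b:\|b\|_1\le2\lambda\}$, which contains $u_j$. With independent random signs $\varepsilon_\mu$, the complexity of this class is

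$$
\mathcal R=2\lambda\,\mathbb E\max_{k\ne j}\Big|\frac1m\sum_{\mu=1}^m\varepsilon_\mu\bar z_j^{(\mu)}z_k^{(\mu)}\Big|\le C\lambda\sqrt{\frac{\ln N}m}.
$$

Choosing $\delta'=\delta/(4N)$ and taking a union bound over $j$ completes the proof. ∎

The proof is unchanged if Eq. (8) is solved only to additive accuracy $\Lambda^{3/2}\eta$. The method therefore runs in time polynomial in $N$, $M$ and $\Lambda$, whatever the connectivity.

### D. Ferromagnetic couplings

If the couplings are known to be nonnegative, a second-order correction suffices. Restrict Eq. (7) to real rows, put $\theta=\phi_j-\phi_k$, and replace the estimate in Eq. (9) by

$$
\hat J_{jk}=B_{jk}+\frac{[D_jD_k(\chi\cos\theta)]_2}{[\chi\cos^2\theta]_2},
$$

projected onto $[-\lambda,\lambda]$.

**Theorem 3.** *If $J\in\mathcal J(\lambda,d,\kappa)$ has nonnegative entries, this estimator recovers the network with probability at least $1-\delta$ from $M\ge C\Lambda^2\kappa^{-2}\ln(N\Lambda/\delta)$ samples.*

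*Proof.* As in Theorem 1, we may take $d\le\lambda/\kappa$. Let

$$
\Phi=D_jD_k(\chi\cos\theta)+\Delta\chi\cos^2\theta .
$$

Equations (10), (11) and (13) give $|\langle\Phi\rangle|\le C\Lambda(\mathcal E_j+\mathcal E_k)$. The pointwise argument in Proposition 3, now with two operators, gives $|\Phi|\le C\Lambda$.

Every Boltzmann factor of a ferromagnet has nonnegative Fourier coefficients, so $\langle\cos2\theta\rangle\ge0$, a case of Ginibre's inequalities [22]. Hence $\langle\cos^2\theta\rangle\ge1/2$ and $\Pr(\cos^2\theta\ge1/4)\ge1/3$. By Lemma 2, $\langle\chi\cos^2\theta\rangle\ge c$ whenever $\mathcal E_j,\mathcal E_k\le1/24$. The concentration step of Proposition 3 then bounds the error by $C\Lambda(\eta+\mathcal E_j+\mathcal E_k)$.

Lemma 4 holds for real rows with the same proof. Apply it with $\rho=\sqrt{\ln(N\Lambda/\delta)/m}\ge\eta$. The stated sample size ensures $d\rho\le1$. Since

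$$
\ln(1+2\lambda/\rho)\le\ln(d\Lambda)+\frac2{d\rho},
$$

we get $\mathcal E_j\le C\rho$. The error is thus at most $C\Lambda\rho$, which is below $\kappa/2$ at the stated sample size. ∎

## V. Comparison with arbitrary inference methods

Near a ground state, a link between perpendicular spins contributes nothing to the harmonic part of the energy. We construct a cluster in which several such links can be added with their linear contributions cancelling as well. These links then show up only at cubic order in the fluctuations.

**Theorem 4.** *Let $N\ge5$ and $\kappa\le\lambda/8$. Suppose a method recovers the network of every real $J\in\mathcal J(\lambda,4,\kappa)$ from $M$ samples, with probability at least $1-\delta$. Then*

$$
M\ge c\,\Lambda^3\kappa^{-2}\ln(N/\delta).
$$

*Proof.* **The cluster.** For five spins $\sigma_j=(\cos\phi_j,\sin\phi_j)$, set

$$
X=\sigma_1-\sigma_3,\qquad Y=\sigma_2-\sigma_4,\qquad G=\sigma_1+\sigma_2-\sqrt2\,\sigma_5,
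$$

$$
W=\tfrac12(|X|^2+|Y|^2+|G|^2),\qquad V=X\cdot Y .
$$

Let $K=\lambda/4$, and for $0\le t\le\kappa\le K/2$ let $Q_t\propto e^{-KW+tV}$. This is the model (2) with couplings

$$
J_{13}=J_{24}=K,\quad J_{15}=J_{25}=\sqrt2K,\quad J_{12}=t-K,\quad J_{34}=t,\quad J_{14}=J_{23}=-t .
$$

The degrees are at most four, and the absolute row sums are at most $(2+\sqrt2)K<\lambda$. For $t=0$ and $t=\kappa$, all nonzero couplings have modulus at least $\kappa$. The two networks differ by three links.

**Size of the perturbation.** Clearly $|V|\le W$. We claim that also

$$
|V|\le CW^{3/2}. \tag{18}
$$

First, $X\cdot\sigma_1=|X|^2/2$ and $Y\cdot\sigma_2=|Y|^2/2$. Second, the triangle inequality gives $\big||\sigma_1+\sigma_2|-\sqrt2\big|\le|G|$, so

$$
|\sigma_1\cdot\sigma_2|=\tfrac12\big||\sigma_1+\sigma_2|^2-2\big|\le2|G| .
$$

Let $e$ be a unit vector orthogonal to $\sigma_1$ with $e\cdot\sigma_2\ge0$. Then $|e-\sigma_2|\le\sqrt2\,|\sigma_1\cdot\sigma_2|\le3|G|$. Expanding $X\cdot Y$ in the basis $(\sigma_1,e)$ gives

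$$
|V|\le\tfrac12|X|^2|Y|+|X|\big(\tfrac12|Y|^2+3|Y||G|\big),
$$

which proves Eq. (18).

**Relative entropy.** By rotation invariance, fix $\phi_1=0$. On the remaining four-dimensional torus, $W$ has exactly two zeros:

$$
\phi_3=0,\qquad \phi_2=\phi_4=\pm\pi/2,\qquad \phi_5=\pm\pi/4 .
$$

At these points $\sigma_2$ and $\sigma_5$ are not parallel, so the differential of $(X,Y,G)$ is injective. Both minima of $W$ are therefore nondegenerate. Laplace's method, and continuity for bounded $x$, give

$$
Z(x)\equiv\int e^{-xW}\asymp(1+x)^{-2}\qquad\text{for all }x\ge0 .
$$

Since $W$ is bounded, $W^3e^{-KW/4}\le C(1+K)^{-3}$. Using $|tV|\le KW/2$ and Eq. (18), we obtain

$$
\langle V^2\rangle_{Q_t}\le C\,\frac{\int W^3e^{-KW/2}}{Z(3K/2)}
\le\frac{C}{(1+K)^3}\,\frac{Z(K/4)}{Z(3K/2)}\le\frac C{\Lambda^3}.
$$

As $Q_t$ is an exponential family in $t$, the Kullback–Leibler divergence satisfies

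$$
\mathrm{KL}(Q_\kappa\|Q_0)=\int_0^\kappa t\,\mathrm{Var}_{Q_t}(V)\,dt\le\frac{C\kappa^2}{\Lambda^3}. \tag{19}
$$

**Many clusters.** Let $P^{(0)}$ consist of $n=\lfloor N/5\rfloor$ independent copies of $Q_0$, with any remaining spins isolated. Let $P^{(r)}$ be obtained by changing copy $r$ to $Q_\kappa$. All these models belong to $\mathcal J(\lambda,4,\kappa)$ and have distinct networks.

Let $A_r$ be the event that the method returns the network of $P^{(r)}$. The events $A_1,\dots,A_n$ are disjoint, and under $P^{(0)}$ their total probability is at most $\delta$. Some $A_r$ thus has probability at most $\delta/n$ under $P^{(0)}$, but at least $1-\delta$ under $P^{(r)}$. The data-processing inequality for this event gives

$$
M\,\mathrm{KL}(Q_\kappa\|Q_0)\ge(1-\delta)\ln\frac n\delta-\ln2\ge\frac14\ln\frac n\delta\ge\frac1{12}\ln\frac N\delta ,
$$

where we used $\delta\le1/4$ and $n\ge N/9$. Equation (19) completes the proof. ∎

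Theorems 1 and 4 establish Eq. (1) on $\mathcal J(\lambda,d,\kappa)$ for all $N\ge5$, $d\ge4$, $\kappa\le\lambda/8$ and $\delta\le1/4$. The law is the same for real and for complex couplings. The lower bound also applies to estimating all couplings with error below $\kappa/2$, since such an estimate determines the network.

To display the temperature, write $\lambda=\lambda_0/T$ and $\kappa=\kappa_0/T$. Equation (1) becomes

$$
M^*\asymp\frac{(T+\lambda_0)^3}{\kappa_0^2\,T}\,\ln\frac N\delta . \tag{20}
$$

The table collects the results at fixed $\lambda_0,\kappa_0,N,\delta$, omitting universal constants.

| Method | Couplings | Number of samples | Growth as $T\to0$ |
|---|---|---|---|
| Any method (necessary) | real or complex | $\Lambda^3\kappa^{-2}\ln(N/\delta)$ | $1/T$ |
| Corrected decimation | real or complex | $\Lambda^3\kappa^{-2}\ln(N/\delta)$ | $1/T$ |
| Corrected convex pilot | real or complex | $\Lambda^4\kappa^{-2}\ln(N/\delta)$ | $1/T^2$ |
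| Corrected decimation | ferromagnetic | $\Lambda^2\kappa^{-2}\ln(N\Lambda/\delta)$ | $\ln(1/T)$ |

## VI. Conclusions

Reference [4] found numerically that PLM with decimation is the best of three methods on small lattices. We have proved that exhaustive decimation, followed by the correction (9), is optimal among all methods up to a universal constant. This holds in the worst case over networks, at every temperature and system size.

Equation (20) grows as $T^2$ at high temperature and as $1/T$ at low temperature. The exponential barrier of the inverse Ising problem is therefore absent for $XY$ spins. The $1/T$ growth is forced by frustrated networks, and Theorem 3 shows that it does not occur for ferromagnets. For the optical model of Ref. [4], lowering the noise at fixed couplings increases the number of samples required at most in proportion to the inverse noise variance.

The results concern independent equilibrium samples. The constants have not been optimized, and no numerical tests were made. Our guarantees do not cover the greedy decimation of Refs. [3,4]. Exhaustive decimation takes polynomial time only at bounded connectivity, and the convex method is shown to be optimal only for bounded $\lambda$. Whether Eq. (1) can be attained in polynomial time for arbitrary connectivity and temperature remains open.
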